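\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\coreg}{\operatorname{coreg}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Alt}{{\mathfrak A}}
\newcommand{\Sym}{{\mathfrak S}}

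\title{Quotient singularities of small coregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of main results}

The regularity of a log terminal singularity was defined by Shokurov
\cite[Sect.~7]{Sh}. Following Moraga \cite{Mo}, we use the complementary
number, the {\it coregularity}. It is the least dimension of an intersection
of divisors of discrepancy $-1$ that a log canonical boundary can produce
(see Definition \ref{def-coreg}). In dimension $n$ it lies between $0$ and
$n-1$, and the largest value is taken by the exceptional singularities.
The small values matter for the theory of complements: whatever the dimension,
a singularity of coregularity $0$ has a $2$-complement, and one of
coregularity $1$ has an $N$-complement with $N\le 6$ \cite{FFMP}. Thus
coregularity $0$ is the analog of the types $A$ and $D$, and the description of
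such singularities is a part of the program of \cite{Mo}. We ask which
quotient singularities $\CC^n/G$ have small coregularity.

For $n=2$, the types $A$, $D$ have coregularity $0$ and the types $E_6$, $E_7$,
$E_8$ have coregularity $1$ \cite[Sect.~3]{Mo}. For $n=3$, the exceptional
quotients were found by Markushevich and Prokhorov \cite{MP}. Loginov,
Przyjalkowski and Trepalin \cite{LPT} introduced the $G$-coregularity of a
projective variety, computed it for $\PP^2$ and other del Pezzo surfaces, and
applied it to three-dimensional quotients. For $n\ge4$, the results known to us
concern the exceptional end of the scale; see, for instance, \cite{CS}.

Call a linear group {\it monomial} if it permutes the coordinate axes of some
coordinate system. Our first result holds in every dimension.

\begin{theorem}\label{main0}
Let $G\subset GL_n(\CC)$ be a finite group without reflections. Assume that $G$
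is irreducible, or that it contains a scalar matrix of order $>2n$. Then
$\CC^n/G$ has coregularity $0$ if and only if $G$ is monomial.
\end{theorem}

For reducible groups with few scalars the criterion is false
(Example \ref{example}), and we do not classify these groups. The projective
problem has an answer with no exceptions.

\begin{theorem}\label{proj}
Let $G\subset GL_n(\CC)$ be any finite group. Then $\PP^{n-1}$ has
$G$-coregularity $0$ if and only if $G$ is monomial.
\end{theorem}

The group $G$ is {\it primitive} if it does not permute the summands of any
nontrivial decomposition $\CC^n=\bigoplus V_i$. Write $PG$ for its image in
$PGL_n(\CC)$. By Theorem \ref{main0}, a primitive group gives coregularity at
least $1$. In all dimensions taken together, just six groups $PG$ attain this
value.

\begin{theorem}\label{main1}
Let $G\subset GL_n(\CC)$, $n\ge2$, be a finite primitive group without
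reflections. Then $\CC^n/G$ has coregularity $1$ exactly in the following cases:
\begin{enumerate}
\renewcommand\labelenumi{{\rm (\roman{enumi})}}
\item $n=2$, so that $PG$ is $\Alt_4$, $\Sym_4$ or $\Alt_5$;
\item $n=3$ and $PG\simeq\Alt_5$ preserves a smooth conic;
\item $n=3$ and $PG\simeq(\ZZ/3\ZZ)^2\rtimes\ZZ/4\ZZ$ preserves a smooth cubic;
\item $n=4$ and $PG\simeq\Alt_5$ preserves a twisted cubic.
\end{enumerate}
\end{theorem}

Together with \cite{CS}, this gives the coregularity of every four-dimensional
primitive quotient (Corollary \ref{dim4}).

In Section \ref{s-1} we fix the definitions and prove two extension statements,
one for sections and one for $1$-forms. There we also obtain Theorem \ref{proj}
from a fact about arbitrary log Calabi--Yau pairs. Theorems \ref{main0} and
\ref{main1} are proved in Section \ref{s-2}.

\section{Basics on coregularity}\label{s-1}

We work over $\CC$, with $\QQ$-divisors, and follow the terminology of \cite{KM}
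and \cite{Ko}, including the abbreviations lc, klt and dlt.

\begin{definition}\label{def-coreg}
Let $(X,D)$ be an lc pair, let $f\colon Y\to X$ be a projective log resolution,
and write $K_Y+\Delta=f^*(K_X+D)$. Split $\Delta=\Delta^{=1}+\Delta^{<1}$
according to the coefficients. A {\it stratum} is an irreducible component of
an intersection of one or more components of $\Delta^{=1}$. The strata of a dlt
pair are defined in the same way. An {\it lc place} is a divisor over $X$ of
discrepancy $-1$.

The {\it coregularity} of a klt singularity $(X\ni P)$ is the least dimension of
a stratum meeting $f^{-1}(P)$, where $D$ runs over the boundaries that are lc
near $P$. If a finite group $G$ acts on a Fano variety $X$, the
{\it $G$-coregularity} of $X$ is the least dimension of a stratum, where $D$ runs
over the $G$-invariant lc boundaries with $K_X+D\sim_\QQ0$. If there are no
strata, it is $\dim X$.
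\end{definition}

\subsection{}\label{val}
A quasi-monomial valuation has log discrepancy $0$ precisely when it is monomial
in the components of $\Delta^{=1}$ at the generic point of a stratum
(see \cite{JM}). Hence the largest codimension of a stratum meeting $f^{-1}(P)$
is the largest rational rank of such a valuation whose center contains $P$.
This number does not depend on $Y$. It is also unchanged by a finite crepant
cover, since restriction to a subfield of finite index preserves rational ranks
and log discrepancies of quasi-monomial valuations.

We need the following standard form of the dlt modification.

\begin{lemma}\label{dlt}
In the notation of \ref{def-coreg}, there is a $\QQ$-factorial crepant dlt model
$Y^m\to X$, extracting only lc places, such that $Y\dashrightarrow Y^m$ induces a
bijection on strata and is an isomorphism at their generic points.
\end{lemma}

\begin{proof}
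Define $\Theta$ by raising to $1-\epsilon$ the coefficient in $\Delta$ of each
exceptional divisor which is not an lc place. Over $X$ we have
$K_Y+\Theta\sim_\QQ\Theta-\Delta$, an effective exceptional divisor containing no
stratum. A $(K_Y+\Theta)$-MMP over $X$ contracts this divisor in finitely many
steps \cite[Theorem 1.8]{Bi}. The steps are isomorphisms outside its support.
They create no lc centers, because discrepancies strictly increase over the
modified locus.
\end{proof}

The next statement is a part of Koll\'ar's theory of crepant log structures.

\begin{theorem}[{\cite[4.40, 4.42]{Ko}}]\label{link}
Let $(X,D)$ be lc and let $f\colon Y^m\to X$ be a crepant dlt model.

{\rm (i)} If a point $P$ is an lc center, then the strata which are minimal among
those meeting $f^{-1}(P)$ lie in $f^{-1}(P)$, and all have the same dimension.

{\rm (ii)} Let $F$ be a stratum and let $F\to F_1\to X$ be the Stein
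factorization. Then every irreducible component of the preimage in $F_1$ of an lc
center of $(X,D)$ is the image of a stratum contained in $F$.
\end{theorem}

By Lemma \ref{dlt}, part (i) is also true on any log resolution.

\begin{lemma}\label{extend}
Let $g\colon Y\to B$ and $B\to U$ be projective morphisms, with $Y$ smooth and $U$
affine. Let $\Delta$ be a subboundary with $K_Y+\Delta\sim_\QQ0$, let $H$ be a
$\QQ$-Cartier divisor on $B$, ample over $U$, and let $\Sigma\subset B$ be closed.
Assume that $g^{-1}(\Sigma)$ is a divisor, that
$g^{-1}(\Sigma)\cup\Supp\Delta\cup\Supp g^*H$ has simple normal crossings, and
that $g^*H$ and $\Delta^{=1}$ have no common component. Let $T_\Sigma$ be the sum
of the components of $\Delta^{=1}$ mapped into $\Sigma$, and put
$A=\up{g^*H-\Delta^{<1}}$. Then the restriction
$$
H^0(Y,\OO_Y(A))\longrightarrow H^0(T_\Sigma,\OO_{T_\Sigma}(A))
$$
is surjective.
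\end{lemma}

\begin{proof}
Put $T=T_\Sigma$ and $\Delta'=A-(g^*H-\Delta^{<1})+\Delta^{=1}-T$. This is a
boundary with simple normal crossings and reduced part $\Delta^{=1}-T$, and
$$
A-T\sim_\QQ K_Y+\Delta'+g^*H.
$$
By the theorem of Ambro and Fujino \cite[Theorem 6.3]{Fu}, the sheaves
$R^ig_*\OO_Y(A-T)$ have no higher cohomology, and the support of any nonzero
local section of one of them contains the image of $Y$ or of a stratum of
$\Delta'$. By the normal crossing assumption, a stratum of $\Delta$ mapped into
$\Sigma$ has a component of $T$ among its defining divisors. So no stratum of
$\Delta'$ is mapped into $\Sigma$, and the connecting map
$g_*\OO_T(A)\to R^1g_*\OO_Y(A-T)$ is zero. Now use
$H^1(B,g_*\OO_Y(A-T))=0$.
\end{proof}

Note that $A\ge\down{g^*H}$. Thus the Lemma extends any collection of rational
functions on the components of $T_\Sigma$ which agree on the intersections and
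whose poles are bounded by $g^*H$.

The following Proposition is related to the existence of valuatively independent
bases, proved by Blum and Liu \cite{BL}. We give a direct proof.

\begin{proposition}\label{sections}
Let $(X,D)$ be a projective lc pair with $K_X+D\sim_\QQ0$ which has a
$0$-dimensional stratum. Let a finite group $G$ act on $(X,D)$ and on a line
bundle $L$ over $X$. Then the representation $H^0(X,L)$ is monomial.
\end{proposition}

\begin{proof}
Call a $G$-stable subspace $R\subset H^0(X,L)$ {\it admissible} if it is defined
by finitely many conditions $\ord_Es\ge a_E$, where the $E$ are lc places. We
show by induction on $\dim R$ that such a subspace is monomial. We may assume
that $\dim R\ge2$.

Choose $f\colon Y\to X$ so that the places $E$ appear on $Y$ and $R$ defines a
morphism $g$ from $Y$ to a projective space. Write $f^*L\sim g^*H+F$, where $H$ is
a general hyperplane and $F$ is the fixed part. Let $z$ be the image of a
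$0$-dimensional stratum, and put $\Sigma=Gz$. Every point of $\Sigma$ is the
center of an lc place. After further blow-ups, Lemma \ref{extend} applies and
$T_\Sigma$ maps onto $\Sigma$.

The divisor $A-g^*H=\up{-\Delta^{<1}}$ is effective and $f$-exceptional, and it
contains no lc place. So a section of $A$ is a section $s$ of $L$ with
$\ord_Es\ge\mult_EF\ge a_E$ for all our $E$. Hence $H^0(Y,A)=R$, and by the Lemma
the evaluation map
$$
R\longrightarrow\bigoplus_{z'\in\Sigma}\OO(1)|_{z'}
$$
is surjective. Its target is a nonzero monomial representation. Its kernel is
defined in $R$ by the conditions $\ord_Es>\mult_EF$ for the components $E$ of
$T_\Sigma$, so it is admissible. Induction and complete reducibility finish the
proof.
\end{proof}

\subsubsection*{Proof of Theorem \ref{proj}}
For a monomial group, take the sum of the coordinate hyperplanes as the boundary.
For the converse, apply Proposition \ref{sections} to $\OO(1)$ and pass to the
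dual representation.\qed

\subsection{}\label{Omega}
Let $F$ be a projective variety with rational singularities, for example a
projective stratum of a dlt pair. Its Albanese map is a morphism, and we put
$\Omega(F)=H^0(\Alb F,\Omega^1)$. This is the space of holomorphic $1$-forms on a
resolution of $F$. Its elements can be pulled back by any morphism between such
varieties, and complex conjugation identifies it functorially with
$H^1(F,\OO_F)$.

We will extend $1$-forms by the method that Koll\'ar and Xu used for the
cohomology of dual complexes. It rests on their Fano models.

\begin{theorem}[{\cite[Theorem 49]{KX}}]\label{fano-model}
A projective dlt pair $(F,\Delta)$ with $K_F+\Delta\sim_\QQ0$ is crepant
birational to a projective lc pair $(\bar F,\bar\Delta)$, klt outside
$\down{\bar\Delta}$, which has a morphism $\rho\colon\bar F\to C$ with the
following properties: $\down{\bar\Delta}$ is the support of an effective
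$\rho$-ample divisor, and every lc center dominates $C$.
\end{theorem}

\begin{proposition}\label{forms}
Let $(F,\Delta)$ be a projective dlt pair of dimension $d\ge3$ with
$K_F+\Delta\sim_\QQ0$ which has a $1$-dimensional stratum. Suppose that forms
$\eta_S\in\Omega(S)$ are given on all the strata $S$, and that they are compatible
with restriction. Then they are the restrictions of one form $\eta\in\Omega(F)$.
\end{proposition}

\begin{proof}
Put $T=\down{\Delta}$. Near a point $y\in T$, the primitives of the $\eta_S$
vanishing at $y$ glue to a continuous function on $T$. Two such functions differ
by a locally constant one. We obtain a class in $H^1(T,\CC)$ which restricts to
$[\eta_S]$ on every $S$. If $H^2(F,\OO_F(-T))=0$, then the image of the conjugate
class in $H^1(T,\OO_T)$ lifts to $H^1(F,\OO_F)$, and we are done by \ref{Omega}.

Take $\rho\colon\bar F\to C$ as in Theorem \ref{fano-model}. We may assume that $C$
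is normal and the fibers are connected. By \ref{val}, there is an lc center of
dimension $\le1$ on $\bar F$, so $\dim C\le1$. Let $H$ be the $\rho$-ample divisor
of the Theorem. The pair $(\bar F,\bar\Delta-\epsilon H)$ is klt, so $\bar F$ has a
small $\QQ$-factorialization $\hat F$. Let $\hat T$ and $\hat H$ be the transforms
of $\down{\bar\Delta}$ and $H$, and let $(\tilde F,\tilde\Delta)$ be a common
crepant log resolution of $F$ and $\hat F$. The direct images of
$\OO(\up{-\tilde\Delta})$ on $F$ and $\hat F$ are $\OO(-T)$ and $\OO(-\hat T)$, and
the higher direct images vanish by the Kawamata--Viehweg theorem. The sheaf
$\OO(-\hat T)$ is Cohen--Macaulay \cite[5.25]{KM}, so
\begin{equation}\label{dual}
H^2(F,\OO(-T))\simeq H^2(\hat F,\OO(-\hat T))\simeq
H^{d-2}(\hat F,\OO(K_{\hat F}+\hat T))^*.
\end{equation}
The pair $(\hat F,\hat T-\epsilon\hat H)$ is klt, and $\hat H$ is nef and big over
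$C$. Hence $\OO(K_{\hat F}+\hat T)$ has no higher direct images on $C$, and
(\ref{dual}) is zero when $d-2>\dim C$.

There remains the case where $d=3$ and $C$ is a curve. Each stratum of $\tilde F$
maps onto a stratum of $F$, so our forms pull back to a compatible family on
$\tilde T=\tilde\Delta^{=1}$. All these strata dominate $C$. Consider the fiber
$\tilde T_t$ over a general point $t\in C$. The curve $\down{\bar\Delta}_t$ supports
an ample divisor on a normal surface, so it is connected. Therefore $\tilde T_t$ is
connected by \cite[5.48]{KM}. It has a node, which comes from a $1$-dimensional
stratum, so each of its components contains a node. Adjunction on the dlt model of
$(\bar F_t,\bar\Delta_t)$ given by Lemma \ref{dlt} shows that these components are
rational.

Thus, over a small disc around $t$, the components of $\tilde T$ are
$\PP^1$-bundles, and the form on each of them comes from the disc. Adjacent
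components give the same form. So the whole family is the pullback of a form
$\eta_C$ on a dense open subset of $C$. Up to a constant factor, $\eta_C$ is the
trace of the holomorphic form on a $1$-dimensional stratum. Hence it is
holomorphic on $C$, and its pullback to $\tilde F$ is the required form.
\end{proof}

\section{Quotients $\CC^n/G$}\label{s-2}

Let $V=\CC^n$, $n\ge2$, let $\mm$ be the ideal of the origin, and let $\PP(V)$ be
the space of lines in $V$. We shrink $V$ to a $G$-stable affine neighborhood of $0$
whenever necessary. As in \cite{MP}, we lift boundaries from the quotient to $V$
and study them on the blow-up of the origin.

\begin{lemma}\label{lift}
Let $G$ have no reflections. The coregularity $c$ of $V/G$ is the least dimension
of a stratum meeting the fiber over $0$, taken over all $G$-invariant lc
boundaries $D$ on $V$. One can choose $D$ so that $0$ is an lc center and every
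stratum over $0$ contains a stratum of dimension $c$.
\end{lemma}

\begin{proof}
The quotient map is \'etale in codimension $1$, so the first assertion follows
from \ref{val}. Let $D$ realize the minimum, and let $t\ge0$ be the lc threshold of
$\mm$ with respect to $(V,D)$. Add to $D$ many general hyperplanes through $0$, with
equal coefficients of sum $t$, and average over $G$. The resulting pair is lc. It
keeps the old lc places, and the divisors over $0$ computing $t$ are now lc places.
Apply Theorem \ref{link}(i).
\end{proof}

\subsection{}\label{setup}
Fix such a $D$. Let $B\subset V\times\PP(V)$ be the blow-up of $0$. A
{\it projective center} is the center on $B$ of an lc place lying over $0$. These
are finitely many subvarieties of the exceptional divisor $\PP(V)$, and $G$
permutes them. Choose a log resolution $g\colon Y\to B$ on which the preimages of
all projective centers are divisors, having simple normal crossings together with
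$\Delta$. If $\Sigma$ is a union of projective centers, then $T_\Sigma$ is the union
of all the strata mapped into $\Sigma$.

\begin{proposition}\label{linear}
{\rm (i)} For any such $\Sigma$, every section of $g^*\OO(1)$ on $T_\Sigma$ is given
by a linear form on $V$.

{\rm (ii)} The minimal projective centers $Z_1,\dots,Z_k$ have dimension $\le c$,
and the sum of the subspaces $V_1,\dots,V_k\subset V$ which they span is direct.
\end{proposition}

\begin{proof}
(i) Let $x$ be a general linear form, and let $H$ be the proper transform of
$\{x=0\}$ on $B$. Divide the given section by $x$, and extend the result by
Lemma \ref{extend} to a function $\Phi\in H^0(Y,A)$. The divisor $A-g^*H$ is
exceptional over $V$ and contains no lc place. So $x\Phi$ is regular on $V$ and
vanishes at $0$. The elements of $\mm^2/x$ vanish on $T_\Sigma$. Hence the section
is given by the linear part of $x\Phi$.

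(ii) By minimality, each $Z_i$ is the image of a $c$-dimensional stratum. The
divisors $T_{Z_i}$ are pairwise disjoint, for a common stratum would give a smaller
projective center. So by (i) the restriction $V^*\to\bigoplus V_i^*$ is surjective.
\end{proof}

\subsection{Coregularity zero}
\subsubsection*{Proof of Theorem \ref{main0}}
A monomial group preserves the boundary $\{x_1\cdots x_n=0\}$, so $c=0$.

Conversely, let $c=0$. Then the $V_i$ of Proposition \ref{linear} are independent
lines permuted by $G$. If $G$ is irreducible, they span $V$, and $G$ is monomial.

Assume now that $G$ contains a scalar $\zeta$ of order $r>2n$. By \cite{FFMP}, a klt
singularity of coregularity $0$ has an lc boundary $D_0$ with $2(K+D_0)\sim0$ which
itself realizes coregularity $0$. So we can take $2D=\{\psi=0\}$, where the form
$(dx_1\wedge\dots\wedge dx_n)^{\otimes2}/\psi$ is $G$-invariant. Then
$\psi(\zeta x)=\zeta^{2n}\psi(x)$, so $\mult_0\psi\equiv2n\pmod r$. Log canonicity
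gives $\mult_0\psi\le2n$, and hence $\mult_0\psi=2n$. Thus $\PP(V)\subset B$ is an lc
place. By Theorem \ref{link}(i), its transform on $Y$ contains a $0$-dimensional
stratum. By adjunction, $\PP(V)$ has $G$-coregularity $0$, and Theorem \ref{proj}
applies.\qed

\begin{example}\label{example}
Let $G=\Alt_5\times\mu_3$ act on
$$
V=\{xy=z_1+\dots+z_5\}\subset\CC^7,
$$
where $\Alt_5$ permutes the $z_i$ and $\mu_3$ acts on $x,y$ with weights $1,-1$. The
functions $x$, $y$, $z_i-xy/5$ identify $V$ with a linear representation of
dimension $4+1+1$ without reflections. Take $D=\{z_1\cdots z_5=0\}$. On the plane
$z_1=\dots=z_4=0$ we have $z_5=xy$, so $D$ is lc near $0$ by inversion of
adjunction. A valuation $v$ which is monomial in $x,y,z_1,\dots,z_4$ has log
discrepancy $0$ whenever $v(xy)<v(z_i)$ for $i\le4$. Hence $V/G$ has
coregularity $0$.

However, $G$ is not monomial. Otherwise the $4$-dimensional summand would lie in
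the span of an orbit of $4$, $5$ or $6$ coordinate axes. There is no subgroup of
index $4$. The subgroups of index $5$ or $6$ contain $\mu_3$, which would then act
trivially on this span, whereas $\dim V^{\mu_3}=4$. By Theorem \ref{proj}, $\PP(V)$
has positive $G$-coregularity. So the local and the projective invariants can
differ.
\end{example}

\subsection{Coregularity one}\label{logic}
Let $G$ be primitive, $n\ge3$ and $c=1$. We first show that there is a single
minimal projective center $Z$, which is a rational or an elliptic normal curve.
The main work is to exclude the elliptic curves of degree $n\ge5$. For this we
extend the $1$-form of $Z$ to all the strata over $0$. On the surfaces the extension
comes from counting quadrics, and in higher dimensions from
Proposition \ref{forms}. This contradicts the existence of a log Fano divisor among
the lc places.

\begin{lemma}\label{curve}
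In the situation of \ref{logic}, no projective center is a point, and exactly one,
$Z$, is a curve. It is a rational normal curve of degree $n-1$ or an elliptic
normal curve of degree $n$. In the second case, $PG$ contains the group
$N\simeq(\ZZ/n\ZZ)^2$ of all translations of $Z$ by $n$-torsion points, and contains
no other translations.
\end{lemma}

\begin{proof}
By Proposition \ref{linear}(ii) and primitivity, there is one minimal projective
center $Z$, and it is a curve spanning $\PP(V)$. All the strata of $T_Z$ dominate
$Z$. The divisor $T_Z$ is connected, since otherwise Proposition \ref{linear}(i)
would give a nonzero linear form vanishing on $Z$.

Let $T_Z\to C\to Z$ be the Stein factorization. A rational function which is
integral over $\OO_C$ is regular on each component of $T_Z$. Its values on two
components agree along their intersection, because they agree over the generic
point of $Z$. Hence $C$ is a smooth connected curve. It is dominated by a
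$1$-dimensional stratum, whose genus is $\le1$ by adjunction on a dlt model. By
Proposition \ref{linear}(i), the map $C\to\PP(V)$ is given by a complete linear
system. As $n\ge3$, it is an embedding.

Let $Z$ be elliptic. The group $PG$ acts faithfully on $Z$. Its subgroup $N$ of
translations preserves a divisor class of degree $n$, so it consists of
$n$-torsion. The preimage of $N$ in $G$ is normal with cyclic quotient. By
Clifford's theory, its representation on $V$ is multiplicity free, and by
primitivity it is isotypic. So it is irreducible, whence $|N|\ge n^2$.
\end{proof}

\subsection{}\label{model}
Until the end of Proposition \ref{no-elliptic}, assume that $Z$ is elliptic and
$n\ge5$. Fix a nonzero $\eta\in\Omega(Z)$. The crepant pullback of $D$ to $B$ need
not be effective, so we use another model. Put
$$
I_d=\{\varphi\in\OO_V\mid v(\varphi)\ge d\,v(\mm)\ \text{for all lc places}\ v\}.
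$$
By \ref{val}, it is enough to impose these conditions for the components $E$ of
$\Delta^{=1}$. So $\bigoplus I_d$ is the section ring of the divisor
$-\sum\ord_E(\mm)E$ on the dlt model of Lemma \ref{dlt}. Since $V$ is klt, this model
is of Fano type over $V$. Hence the ring is finitely generated, and
$X_1=\operatorname{Proj}\bigoplus I_d$ is a birational contraction of the dlt model
\cite[1.3.2]{BCHM}.

We obtain an lc pair $(X_1,D_1)$, crepant over $(V,D)$, with an action of $G$ and a
relatively ample $\QQ$-Cartier divisor $L$, the transform of $-\sum\ord_E(\mm)E$. For
a nonzero linear form $x$, the divisor $L_x=L+\dv(x)$ is effective. We have
$\mm^d\subset I_d$, so $v(L_x)=v(x)-v(\mm)$ for each lc place $v$. Fix a general $x$.
Then $L_x$ contains no lc center. In particular, the map
$\pi\colon X_1\dashrightarrow\PP(V)$ is defined at the generic points of the lc
centers. So no lc center of $X_1$ over $0$ is a point, and those which are curves
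dominate $Z$.

If $v$ has projective center $Z$, then $v(\ell)=v(\mm)$ for every nonzero linear form
$\ell$, because $Z$ spans $\PP(V)$. Therefore
\begin{equation}\label{I2}
I_2=\mm^2.
\end{equation}

Let $Y^m\to X_1$ be any crepant dlt model. Its minimal strata over $0$ are elliptic
curves mapped onto $Z$ by $\pi$.

\begin{lemma}\label{surfaces}
Let $F\subset Y^m$ be a $2$-dimensional stratum over $0$. There is a form in
$\Omega(F)$ which restricts to $\pi^*\eta$ on every $1$-dimensional stratum of $F$.
\end{lemma}

\begin{proof}
If $\pi(F)=Z$, take the pullback of $\eta$. So assume that $\pi(F)$ is a surface.
Then the image $W\subset X_1$ of $F$ is a surface too. Let $N_W\subset N$ be its
stabilizer, and let $k=[N:N_W]$.

{\it Step 1: the surface $W$.}
Let $W^\nu$ be the normalization, and let $\Gamma^\nu\subset W^\nu$ be the sum of the
curves lying over $1$-dimensional lc centers. By Theorem \ref{link}(ii), the curves
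on $F$ which dominate components of $\Gamma^\nu$ are exactly the $1$-dimensional
strata of $F$. By adjunction, the sum of $K_F$, these strata and an effective divisor
is $\QQ$-linearly trivial. Push this relation forward to $W^\nu$. The logarithmic
ramification formula shows that $-(K_{W^\nu}+\Gamma^\nu)$ is $\QQ$-linearly equivalent
to an effective divisor. So on the minimal resolution $\tilde W$ we have
\begin{equation}\label{cy}
K_{\tilde W}+\Gamma+\Theta\sim_\QQ0,\qquad\Theta\ge0,
\end{equation}
where $\Gamma\ne0$ is the proper transform of $\Gamma^\nu$. The components of $\Gamma$
dominate $Z$ and have geometric genus $1$. Hence $\tilde W$ is birationally ruled, of
irregularity $q\le1$. Let $e$ be the total degree of $\Gamma$ over $Z$.

The preimage of $N_W$ in $G$ might move $W$ by its scalar elements, so we make the
definition precise. Let $\tilde N\subset G$ be the preimage of $N$, and let $K$ be the
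group of automorphisms of $\tilde W$ induced by the stabilizer of $W$ in $\tilde N$.
Then $N_W$ is the image of this stabilizer in $N$. The group $K$ preserves $\Gamma$ and
maps onto $N_W$, and the $\tilde N$-orbit of $W$ has at least $k$ elements.

{\it Step 2: sections on $W$.}
Let $M$ be the member given by $x$ of the mobile linear system which defines $\pi$ on
$\tilde W$. It is an irreducible curve with $M^2>0$, so it is nef and $p_a(M)\ge q$.
Also $M\cdot\Gamma\ge ne$. From (\ref{cy}) we get
$$
M^2\ge2q-2+M\cdot\Gamma,\qquad
-\Gamma\cdot\Theta=\Gamma\cdot(K_{\tilde W}+\Gamma)\ge0,
$$
and $h^2(2M-\Gamma)=h^0(K_{\tilde W}+\Gamma-2M)=0$. By Riemann--Roch,
\begin{equation}\label{rr}
h^0(2M-\Gamma)\ge1-q+\tfrac12(2M-\Gamma)\cdot(2M+\Theta)\ge ne-3(1-q).
\end{equation}

{\it Step 3: counting quadrics.}
Let $W_1=W,\dots,W_{k'}$, $k'\ge k$, be the $\tilde N$-orbit of $W$, and put
$\Sigma=\bigcup W_i$. Choose arbitrary sections
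$\varphi_i\in H^0(\tilde W_i,2M_i-\Gamma_i)$. They are rational functions on the
$W_i^\nu$ which vanish along $\Gamma_i^\nu$ and have poles bounded by $2L_x$. Take a log
resolution of $X_1$ to which Lemma \ref{extend} applies with $H=2L_x$. On a component of
$T_\Sigma$ dominating $W_i$ take the pullback of $\varphi_i$, and on the other components
take $0$. These functions agree on the intersections. Indeed, a stratum either dominates
one $W_i$, or maps onto a $1$-dimensional lc center, and in the second case all the
functions vanish on it.

So they extend to a function $\Phi\in H^0(A)$. The function $x^2\Phi$ has no poles along
the divisors of $V$, and $v(x^2\Phi)\ge2v(\mm)$ for all lc places $v$. By (\ref{I2}) it
lies in $\mm^2$. If $Q$ is its quadratic part, then $\varphi_i=Q/x^2$ on $W_i$ for all
$i$, and $Q$ vanishes on $Z$. The quadrics through $Z$ form a space of dimension
$\binom{n+1}2-2n=n(n-3)/2$. With (\ref{rr}), this gives
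\begin{equation}\label{count}
k\bigl(ne-3(1-q)\bigr)\le n(n-3)/2.
\end{equation}

{\it Step 4: the case $q=0$ is impossible.}
Let $\Gamma_1$ be a component of $\Gamma$. On a rational surface,
$h^0(K_{\tilde W}+\Gamma_1)\ge p_a(\Gamma_1)\ge1$. So (\ref{cy}) forces
$\Gamma=\Gamma_1\sim-K_{\tilde W}$, and $\Gamma$ is a smooth elliptic curve. The group $K$
preserves $\pi^*\eta$ on $\Gamma$, so it acts there through a group $K_\Gamma$ of
translations, which maps onto $N_W$. By (\ref{count}), $|K_\Gamma|\ge n^2/k\ge2n\ge10$.

We check that $K=K_\Gamma$. An element of $K$ which is trivial on $\Gamma$ preserves the
$2$-form with polar divisor $\Gamma$, since it preserves the residue. Suppose that such an
element $\sigma$ has order $m>1$. Then $\Gamma$ is its only fixed curve, and the form
descends to $W'=\tilde W/\langle\sigma\rangle$, whose singularities are Du Val. We have
$\pi\circ\sigma=\pi$, because $\sigma$ is trivial on $Z$. So we may replace $\tilde W$ by the
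minimal resolution of its quotient by $\ker(K\to K_\Gamma)$. This is again a rational
surface with the anticanonical curve $\Gamma$, and $K_\Gamma$ acts on it.

Run the $K_\Gamma$-equivariant MMP. The image of $\Gamma$ remains anticanonical, hence
isomorphic to $\Gamma$. If we end with a conic bundle, then $K_\Gamma$ preserves a class of
degree $2$ on $\Gamma$, so $|K_\Gamma|\le4$. If we end with a del Pezzo surface, then the
normal bundle of $\Gamma$ is linearized for a free action of $K_\Gamma$, and its degree is
between $1$ and $9$. So $|K_\Gamma|\le9$. Both cases are contradictory.

{\it Step 5: the case $q=1$.}
Let $\tilde W\to C$ be the ruling. By (\ref{cy}), $\Gamma$ has degree $\le2$ over $C$. If
$\Gamma$ is irreducible, then $\pi^*\eta$ on its normalization is the pullback of some
$\theta\in\Omega(C)$.

Otherwise $\Gamma$ consists of two sections, which give morphisms
$\pi_1,\pi_2\colon C\to Z$ with $\deg\pi_1+\deg\pi_2=e$. By (\ref{count}),
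$|N_W|=n^2/k>2ne$. Let $K'\subset K$ be the subgroup of index $\le2$ preserving both
sections. Each $\pi_i$ is equivariant for the action of $K'$ on $Z$ by translations. So
the image of $K'$ in $\operatorname{Aut}C$ has order $>ne$, and the morphism
$\pi_1-\pi_2$ is $K'$-invariant. On the other hand, $\deg(\pi_1-\pi_2)\le2e$ by the
parallelogram law. Hence $\pi_1-\pi_2$ is constant, and we put
$\theta=\pi_1^*\eta=\pi_2^*\eta$.

In both cases, the pullback of $\theta$ to $F$ is the required form.
\end{proof}

\begin{proposition}\label{no-elliptic}
The curve $Z$ cannot be elliptic when $n\ge5$.
\end{proposition}

\begin{proof}
We first find an lc place over $0$ which has no $1$-forms. Write $mD=\{\psi=0\}$ and put
$\mathfrak a=(\psi)+\mm^s$ with $s\gg0$. As $0$ is an lc center of $(V,D)$, the lc
threshold of $\mathfrak a$ is $1/m$, and every divisor computing it is an lc place of
$(V,D)$. The threshold of an $\mm$-primary ideal is computed by the exceptional divisor $E$
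of some plt blow-up \cite[Sect.~2]{LX}. This divisor is log Fano, so $\Omega(E)=0$.

By Lemma \ref{dlt}, we can choose $Y^m\to X_1$ so that $E$ is birational to one of its
strata. Each stratum over $0$ is, by adjunction, a projective dlt pair with $\QQ$-trivial
log canonical divisor, and it contains a $1$-dimensional stratum. Put $\eta_S=\pi^*\eta\ne0$
on the $1$-dimensional strata over $0$. Extend this family to the surfaces by
Lemma \ref{surfaces}, and then to all the strata over $0$ by Proposition \ref{forms} and
induction on the dimension. We get $\Omega(E)\ne0$, a contradiction.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main1}}
By Theorem \ref{main0} we have $c\ge1$, which settles the case $n=2$. Let $n\ge3$ and
$c=1$, and let $Z$ be the curve of Lemma \ref{curve}.

Suppose that $Z$ is rational. Then $PG\subset PGL_2(\CC)$ acts on $\PP(V)$ through the
$(n-1)$-st symmetric power. Cyclic and dihedral groups act monomially. The irreducible
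projective representations of $\Alt_4$, $\Sym_4$, $\Alt_5$ have dimension at most $3$, $4$,
$6$ respectively. For $n=3$, the groups $\Alt_4$ and $\Sym_4$ act by signed permutations.
For $n=4$, the action of $\Sym_4$ is imprimitive, since it becomes reducible on the
subgroup $\Alt_4$ of index $2$. The irreducible representations of dimensions $5$ and $6$ of
the binary icosahedral group are induced from linear characters of subgroups of orders $24$
and $20$. Only (ii) and (iv) are left.

Suppose that $Z$ is elliptic. By Proposition \ref{no-elliptic}, $n\le4$. Recall that every
normal abelian subgroup of a primitive group is scalar. If $n=4$, then the commutator of
any two lifts $a,b$ of elements of $N$ is a scalar with $[a^2,b^2]=[a,b]^4=1$. So the
preimage of $2N$ is normal, abelian and not scalar, which is impossible. If $n=3$, then
$PG=N\rtimes\ZZ/m\ZZ$ with $m\in\{1,2,3,4,6\}$. For $m\ne4$, some subgroup of order $3$ in
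$N$ is normal in $PG$, and its preimage is again abelian. This leaves (iii).

It remains to construct boundaries in the cases (ii)--(iv). It is enough to find an lc
boundary of degree $n$ on $\PP(V)$, with a $1$-dimensional stratum cut out by $G$-invariant
lc places. Indeed, averaging over $G$ preserves these properties, and the cone over the
average is the required boundary on $V$. In case (ii), take the conic and a general line.
In case (iii), take the cubic.

In case (iv), take $\frac12R+Q$, where $R$ is the quartic surface swept out by the tangent
lines of the twisted cubic $Z$, and $Q$ is a general quadric through $Z$. The surface $R$
is smooth outside $Z$. Along $Z$ it is locally the product of $Z$ and an ordinary cusp, and
the quadrics generate the ideal of $Z$. Make the three blow-ups which resolve the cusp. The
exceptional divisors $E_1,E_2,E_3$ are $G$-invariant and have log discrepancies $2,3,5$ over
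$\PP^3$. The multiplicities of $R$ along them are $2,3,6$, and those of $Q$ are $1,1,2$. So
the log discrepancies of our pair are $0,\frac12,0$. By Bertini's theorem, the pair is lc,
and $E_1\cap E_3$ is a $1$-dimensional stratum.\qed
\medskip

The absence of reflections was used only to pass from $V/G$ to invariant boundaries on $V$.
Moreover, the boundaries just constructed are cones. So we also have the projective
statement.

\begin{corollary}
Let $G\subset GL_n(\CC)$, $n\ge2$, be any finite primitive group. The $G$-coregularity of
$\PP^{n-1}$ is $1$ in the cases {\rm (i)--(iv)} of Theorem \ref{main1}, and is at least $2$
in all other cases.
\end{corollary}

For $n=3$, the cases (ii) and (iii) are the types H and E, the two primitive types shown to
be nonexceptional in \cite{MP}. For $n=4$, Cheltsov and Shramov \cite{CS} proved that a
primitive quotient is exceptional if and only if the group has no semiinvariants of degree
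$\le4$. Hence we obtain the following result.

\begin{corollary}\label{dim4}
Let $G\subset GL_4(\CC)$ be a finite primitive group without reflections. Then the
coregularity of $\CC^4/G$ is
\begin{enumerate}
\renewcommand\labelenumi{{\rm (\roman{enumi})}}
\item $1$, if $G$ preserves a twisted cubic;
\item $3$, if $G$ has no semiinvariants of degree $\le4$;
\item $2$, in all other cases.
\end{enumerate}
\end{corollary}

\end{document}
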